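\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Om}{\Omega}
\newcommand{\po}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\bb}{\bar\beta}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Subsonic Flows with Arbitrary Shear]
{Subsonic Flows with Arbitrary Shear for the Full Euler Equations in Half Planes and Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct steady subsonic solutions of the full Euler equations above an asymptotically flat wall, and around a smooth body of arbitrary shape in the whole plane. The far field is a shear flow with positive velocity and variable entropy, subject to no smallness, convexity, monotonicity or decay condition. The flows exist until the maximal Mach number reaches any prescribed value below one, and they approach the far field at an explicit rate. If the wall is a graph and the incoming Mach number has nonpositive derivative at the wall, the flow has no interior stagnation point, it is the only such flow, and its maximal Mach number tends to one at a critical incoming speed. The sign condition in this last statement cannot be dropped.
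\end{abstract}

\maketitle

\section{Introduction}

A steady plane flow of a polytropic gas with momentum $\mm=(m_1,m_2)$, pressure $p$ and density $\rho$ obeys the full Euler equations
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\nabla\cdot\mm=0,\\
&\nabla\cdot\Big(\frac{\mm\otimes\mm}{\rho}\Big)+\nabla p=0,\\
&\nabla\cdot(\mm B)=0,\qquad B=\frac{|\mm|^2}{2\rho^2}+\frac{\gamma p}{(\gamma-1)\rho},
\end{aligned}\right.
\end{equation}
where $\gamma>1$. Its Mach number is $M=|\mm|/\sqrt{\gamma p\rho}$. We look for solutions $U=(\mm,p,\rho)$ with $M<1$ which slide along a solid boundary and approach a given shear flow at infinity.

For potential flows the theory is due to Shiffman \cite{Sh}, Bers \cite{Be} and Finn--Gilbarg \cite{FG}. Bers showed that the flow past a profile exists up to a critical incoming speed, at which the maximal Mach number tends to one. For \eqref{euler}, J.~Chen \cite{Ch} constructed flows above an asymptotically flat wall when the far field is a small perturbation of a constant state of small speed. He left open the problem in the whole plane, the presence of interior stagnation points, and uniqueness.

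The closest later work is that of Chen--Du--Xie--Xin \cite{CDXX}. They treat isentropic flows, and remark that variable entropy can be handled in the same way. Their wall is the graph of a compactly supported bump. The incoming velocity $u_0$ has a limit at infinity, satisfies $u_0'(0)\le0$, and is either convex or a small decaying perturbation of a constant. They prove existence, absence of interior stagnation points, and uniqueness in a class defined by positivity of the horizontal velocity, an $L^2$ bound and convergence of gradients. At their critical parameter, either the Mach number tends to one or the family cannot be continued with uniform bounds. Symmetric bodies are covered by reflection. An axisymmetric analogue is studied in \cite{WWW}.

More is known in nozzles. After \cite{XX,DXX}, the convexity condition was removed there by Chen--Huang--Wang--Xiang \cite{CHWX}. Chen--Deng--You \cite{CDY} allow general incoming data, and continue the flow in the amplitude of the walls until it becomes sonic or its horizontal mass flux degenerates. Thin airfoils with attached vortex lines have been treated near piecewise constant states in a half plane \cite{CXZ} and in the whole plane \cite{Ch2}, and with general inflow in a nozzle \cite{CYZ}.

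Here we remove the structural conditions on the far field in the existence theory of \cite{Ch,CDXX}, and we remove the symmetry of the body (Theorem \ref{thm-main}). We know of no earlier existence theorem for subsonic flows with nonconstant far field past a general body in the whole plane. For graphs we keep only the sign condition of \cite{CDXX}. Under it we prove uniqueness among all flows without interior stagnation points, and we show that the Mach number does tend to one at the critical speed (Theorem \ref{thm-graph}). Without it, stagnation points can be unavoidable (Proposition \ref{prop-eddy}).

Following \cite{Ch,XX,CDXX}, we reduce \eqref{euler} to one elliptic equation. The obstacle in \cite{Ch} is a zeroth order coefficient without sign. It disappears if the unknown is the far-field height $\phi$ of the streamline through a point, a variable familiar from stratified flows \cite{Lo}. The displacement $\phi-x_2$ then obeys a maximum principle. The real difficulty is its decay, because the coefficients need not converge as $|x_2|\to\infty$. In the half plane we build a barrier for a layered medium and evaluate it at $(x_1,\phi(x))$ rather than at $x$. In the whole plane we use no barrier. We leave the value of $\phi$ on the body free, and choose it so that the displacement vanishes somewhere on every large circle. A Liouville theorem and Harnack's inequality then give decay.

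Several tools are borrowed. The entropy is eliminated by the substitution principle of Munk and Prim \cite{MP}. The sliding method is due to Berestycki and Nirenberg \cite{BN}, and our Liouville theorem follows its use in \cite{BHM}. Estimates for layered media go back to \cite{CKV}, their use in duality arguments to \cite{AL}, and the use of Harnack's inequality on circles to \cite{GS}.

Section 2 states the results and Section 3 reduces them to a scalar problem. Section 4 contains the linear estimates. In Section 5 we solve the scalar problem in truncated domains, with decay estimates independent of the truncation. In Section 6 we pass to the limit and discuss stagnation points and uniqueness.

\section{Setup of the Problem and Main Results}

Write $\jb{x}=1+|x|$, $e_2=(0,1)$, and $B_R=B_R(0)$. The boundary of the fluid domain $\Om$ is a simple curve made of finitely many regular $C^{1,\alpha_0}$ arcs, $\alpha_0\in(0,1)$. They meet at a finite, possibly empty, set $P$ of corners, whose angles measured in $\Om$ lie in $(0,\pi)$. We consider two cases.

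\begin{itemize}
\item[(H)] \emph{Half plane.} Outside some ball $B_{R_0}$, $\Om$ coincides with $\{x_2>f(x_1)\}$, where $f\in C^2(\R)$ and
\begin{equation}\label{wall}
|f|+|f'|+|f''|\le C_0\jb{x_1}^{-\beta},\qquad \beta\in(0,2]\setminus\{1\}.
\end{equation}
We set $\bb=\min\{\beta,1\}$ and $\mathcal I=[0,\infty)$.
\item[(E)] \emph{Exterior domain.} $\Om$ is the exterior of a closed curve contained in $B_{R_0}$. We set $\bb=1$ and $\mathcal I=\R$.
\end{itemize}

Let $p_0>0$, and let $m_\infty,\rho_\infty\in C^{1,1}_{\rm loc}(\mathcal I)$ satisfy
\begin{equation}\label{profile}
C_0^{-1}\le m_\infty,\rho_\infty\le C_0,\qquad |m_\infty'|+|\rho_\infty'|\le C_0 .
\end{equation}
In case (E) we also assume $|m_\infty''|+|\rho_\infty''|\le C_0$. The far field is
\[
U^t_\infty(x_2)=\big(t\,m_\infty(x_2),\,0,\,p_0,\,\rho_\infty(x_2)\big),\qquad t>0.
\]
Its Mach number is $tq(x_2)$, where $q=m_\infty/\sqrt{\gamma p_0\rho_\infty}$. We normalize $m_\infty$ so that $\sup_{\mathcal I}q=1$. Thus $t$ is the supremum of the incoming Mach number. In case (H), $U^t_\infty(x_2)$ means $U^t_\infty(0)$ if $x_2<0$.

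A \emph{subsonic flow with far field $U^t_\infty$} is a solution $U\in C^1(\Om)\cap C(\overline\Om)$ of \eqref{euler} with $p,\rho>0$ in $\overline\Om$ such that
\[
\mm\cdot\nu=0\ \text{ on }\po\Om\setminus P,\qquad \sup_\Om M<1,\qquad \lim_{|x|\to\infty}|U-U_\infty^t|=0 .
\]
Here $\nu$ is the normal to $\po\Om$. A \emph{stagnation point} is a zero of $\mm$.

\begin{theorem}\label{thm-main}
Assume {\rm(H)} or {\rm(E)}, and let $\theta\in(0,1)$. There are $\alpha\in(0,1)$ and $C$, depending only on $\theta,\gamma,p_0,C_0,\beta,\Om$, and a number $t_\theta\in[1/C,\theta]$, with the following property. For every $t\in(0,t_\theta]$ there is a subsonic flow $U\in C^{1,\alpha}_{\rm loc}(\Om)\cap C^\alpha(\overline\Om)$ with far field $U^t_\infty$ such that
\[
\sup_\Om M\le\theta,\quad\text{with equality if }t=t_\theta,
\]
and
\begin{equation}\label{est-main}
\frac{|\mm-(tm_\infty(x_2),0)|}{t}+\frac{|p-p_0|}{t^2}+|\rho-\rho_\infty(x_2)|\le C\jb{x}^{-\bb}\quad\text{in }\Om .
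\end{equation}
\end{theorem}

\begin{theorem}\label{thm-graph}
Assume {\rm(H)}. Suppose that $\po\Om$ is the graph of a Lipschitz function of $x_1$ and that $q'(0)\le0$.
\begin{enumerate}
\item For each $t\in(0,1)$ there is at most one subsonic flow with far field $U^t_\infty$ and no stagnation point in $\Om$.
\item There is $t^*\in(0,1]$ such that this flow exists for all $t\in(0,t^*)$. It has $m_1>0$ in $\overline\Om\setminus P$. If $\sup_\Om M\le\theta$, it satisfies \eqref{est-main} with the constant of Theorem \ref{thm-main}.
\item The function $\cM(t)=\sup_\Om M$ is continuous on $(0,t^*)$, and
\[
\lim_{t\downarrow0}\cM(t)=0,\qquad \lim_{t\uparrow t^*}\cM(t)=1 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The walls and far fields of \cite[Theorem 2.1]{Ch} satisfy our hypotheses with uniform constants, and correspond to small $t$. There a wall of size $|x_1|^{-\alpha'-\beta'}$, $0<\beta'<\alpha'<1$, gives the rate $|x|^{-\beta'}$. Estimate \eqref{est-main} gives the exponent $\min\{\alpha'+\beta',1\}$, or any smaller one if $\alpha'+\beta'=1$. For our general far fields we do not claim the weighted bounds on derivatives of $U$ stated in \cite{Ch}. The data of \cite{CDXX} satisfy the hypotheses of Theorem \ref{thm-graph}. There $q$ is a multiple of $u_0$, and decreasing the incoming density amounts, after scaling, to increasing $t$.
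\end{remark}

\begin{remark}
For $\beta<1$ the exponent in \eqref{est-main} is optimal for these flows. On the wall they have $\rho\,(p_0/p)^{1/\gamma}=\rho_\infty(0)$. If $\rho_\infty'(0)\ne0$, this differs from $\rho_\infty(x_2)$ by a quantity of exact order $|f(x_1)|$.
\end{remark}

\section{Reduction to a Scalar Equation}

Fix $\theta\in(0,1)$ and put $\theta_1=(1+2\theta)/3$, $\theta_2=(2+\theta)/3$. From now on $0\le t\le\theta$. Unless stated otherwise, $c,C>0$ depend only on the data listed in Theorem \ref{thm-main}.

In case (H) we extend $q$ and $\rho_\infty$ to $\R$ by letting their derivatives go linearly to zero on a short interval to the left of $0$, and vanish beyond it. We then put $m_\infty=q\sqrt{\gamma p_0\rho_\infty}$. If the interval is short enough, \eqref{profile} persists with a larger constant and $\theta q\le\theta_1$ on $\R$. Note that
\begin{equation}\label{sign}
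q'(0)\le0\quad\Longrightarrow\quad q'\le0\ \text{ on }(-\infty,0].
\end{equation}

We seek the flow in the form
\begin{equation}\label{ansatz}
\mm=t\,m_\infty(\phi)\,(\phi_{x_2},-\phi_{x_1}),\qquad p=p_0\sigma^\gamma,\qquad \rho=\rho_\infty(\phi)\,\sigma .
\end{equation}
Then $\nabla\cdot\mm=0$, and $p/\rho^\gamma$ has its far-field value at height $\phi$. The same holds for $B$ if and only if
\begin{equation}\label{bern}
\frac{t^2q(\phi)^2}{2}\Big(\frac{|\nabla\phi|^2}{\sigma^2}-1\Big)+\frac{\sigma^{\gamma-1}-1}{\gamma-1}=0 .
\end{equation}
The Mach number is $M=tq(\phi)|\nabla\phi|\sigma^{-(\gamma+1)/2}$. Put
\[
J(s)=\Big(1+\frac{\gamma-1}2s^2\Big)^{-\frac1{\gamma-1}},\qquad G(s)=sJ(s)^{\frac{\gamma+1}2}.
\]
Then \eqref{bern} and the formula for $M$ are together equivalent to $\sigma=J(M)/J(tq)$ and $G(M)=|\nabla\phi|G(tq)$. Since $G'>0$ on $[0,1)$, we can define for all $(y,\xi)\in\R\times\R^2$
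\begin{gather*}
M(y,\xi)=G^{-1}\big(\min\{|\xi|G(tq(y)),G(\theta_2)\}\big)\in[0,\theta_2],\\
\sigma(y,\xi)=\frac{J(M(y,\xi))}{J(tq(y))},\qquad
a(y,\xi)=(1-M^2)I+M^2\frac{\xi\otimes\xi}{|\xi|^2},
\end{gather*}
with $a(y,0)=I$. This is the usual subsonic cutoff. Where $M<\theta_2$, the function $\sigma$ is the subsonic root of \eqref{bern}. There it is smooth in $(q,\xi)$, and
\begin{equation}\label{dsigma}
D_\xi\sigma=-\frac{t^2q^2\,\xi}{\sigma^\gamma(1-M^2)} .
\end{equation}
For $|\xi|=1$ we have $M=tq\le\theta_1$ and $\sigma=1$. So the cutoff is inactive in a fixed neighborhood of the unit circle, where all $\xi$-derivatives are uniformly bounded. Everywhere,
\begin{equation}\label{struct}
(1-\theta_2^2)I\le a\le I,\quad a\xi=\xi,\quad c\le\sigma\le C,\quad M\le Ct|\xi| .
\end{equation}
Set
\[
b(y)=\frac{q(y)^2}{1-t^2q(y)^2},\qquad\text{so that}\qquad \frac{b'}{b}=\frac{2q'}{q(1-t^2q^2)} .
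\]
For $\xi$ in a bounded set, $M,\sigma,a$ are Lipschitz functions of $(t,q,\xi)$, and by \eqref{dsigma}
\begin{equation}\label{expand}
\begin{gathered}
\sigma=1+O(t^2|\xi-e_2|),\qquad a=\diag(1-t^2q^2,1)+O(|\xi-e_2|),\\
\frac{q'}{q}\big(|\xi|^2-\sigma^2\big)=\frac{b'}{b}(\xi_2-1)+O(|\xi-e_2|^2),
\end{gathered}
\end{equation}
uniformly in $t$ and $y$. The reduced equation is
\begin{equation}\label{eq-phi}
a_{ij}\phi_{x_ix_j}+\frac{q'(\phi)}{q(\phi)}\big(|\nabla\phi|^2-\sigma^2\big)=0,
\end{equation}
where $a$ and $\sigma$ are evaluated at $(\phi,\nabla\phi)$. We always write
\[
w=\phi-x_2,\qquad l(y)=\int_0^yq(s)\,ds,\qquad \psi=l(\phi).
\]
Since $a\xi=\xi$, equation \eqref{eq-phi} is equivalent to
\begin{equation}\label{eq-psi}
a_{ij}\psi_{x_ix_j}=\sigma^2q'(\phi).
\end{equation}
This has the form of the isentropic equation in \cite{CDXX}. Its right side is bounded.

\begin{lemma}\label{lem-equiv}
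Let $t>0$, and let $\phi$ be $C^2$ with $M(\phi,\nabla\phi)<\theta_2$ in an open set. Define $U$ by \eqref{ansatz} with $\sigma=\sigma(\phi,\nabla\phi)$. If $\phi$ solves \eqref{eq-phi}, then $U$ solves \eqref{euler}. The converse holds where $\nabla\phi\neq0$.
\end{lemma}

\begin{proof}
The mass and energy equations hold because $B$ is a function of $\phi$. Let $\vv=(\psi_{x_2},-\psi_{x_1})/\sigma$. Then $\mm\otimes\mm/\rho=\gamma p_0t^2\sigma\,\vv\otimes\vv$, $\dv(\sigma\vv)=0$, and
\[
\vv\cdot\nabla\vv=\tfrac12\nabla|\vv|^2-\sigma^{-1}\dv(\nabla\psi/\sigma)\nabla\psi .
\]
The gradient of \eqref{bern} is $\frac{t^2}2\nabla|\vv|^2+\sigma^{\gamma-2}\nabla\sigma=t^2q'(\phi)\nabla\psi$. Hence
\[
\nabla\cdot\Big(\frac{\mm\otimes\mm}\rho\Big)+\nabla p=\gamma p_0t^2\Big(\sigma q'(\phi)-\dv\frac{\nabla\psi}\sigma\Big)\nabla\psi .
\]
The gradient of \eqref{bern} can also be written as
\[
\sigma^{\gamma-2}(1-M^2)\nabla\sigma=t^2\big(q'\nabla\psi-\sigma^{-2}D^2\psi\,\nabla\psi\big).
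\]
With $M^2=t^2|\nabla\psi|^2\sigma^{-\gamma-1}$, this gives
\[
\sigma(1-M^2)\Big(\dv\frac{\nabla\psi}\sigma-\sigma q'\Big)=a_{ij}\psi_{x_ix_j}-\sigma^2q' .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-max}
Let $\phi$ and $\tilde\phi$ be $C^2$ solutions of \eqref{eq-phi} in a connected open set. If $\phi\le\tilde\phi$ with equality at one point, then $\phi\equiv\tilde\phi$. In particular, $w$ attains no interior maximum or minimum unless it is constant.
\end{lemma}

\begin{proof}
The coefficients of \eqref{eq-phi} are locally Lipschitz in $(\phi,\nabla\phi)$. So $\tilde\phi-\phi\ge0$ solves a linear uniformly elliptic equation with locally bounded coefficients. The strong maximum principle applies at a zero minimum, whatever the sign of the zeroth order term. For the last assertion, note that $x_2+\text{const}$ solves \eqref{eq-phi}.
\end{proof}

Theorem \ref{thm-main} will follow from the next result.

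\begin{theorem}\label{thm-phi}
For every $t\in(0,\theta]$, equation \eqref{eq-phi} has a solution $\phi\in C^{2,\alpha}_{\rm loc}(\Om)$ which is constant on $\po\Om$, the constant being zero in case {\rm(H)}, and which satisfies
\begin{equation}\label{est-phi}
\|w\|_{C^{1,\alpha}(\overline\Om)}\le C,\qquad |w|+|\nabla w|\le C\jb x^{-\bb}.
\end{equation}
There is $t_\theta\in[1/C,\theta]$ such that for $t\le t_\theta$ the solution can be chosen with $\sup_\Om M(\phi,\nabla\phi)\le\theta$, with equality if $t=t_\theta$.
\end{theorem}

The proof has three stages.
\begin{enumerate}
\item We find a connected family of solutions in $\Om_R=\Om\cap B_R$ which joins $t=0$ to $t=\theta$.
\item We show that all solutions in $\Om_R$ decay, uniformly in $R$.
\item We follow the family until the Mach number reaches $\theta$, and let $R\to\infty$.
\end{enumerate}
The radius $R$ is always large. In case (H), $\po B_R$ then meets the wall transversally at two points, so the corners of $\Om_R$ also have angles in $(0,\pi)$.

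\section{Estimates for Linear Equations}

\begin{lemma}\label{lem-c1a}
Let $\mathcal D$ be $\Om$ or $\Om_R$, let $x_0\in\overline{\mathcal D}$, and let $a(x)$ be symmetric with $\lambda I\le a\le I$, $\lambda>0$. Suppose that $u$ is $C^2$ in $\mathcal D\cap B_2(x_0)$ and continuous up to the boundary, that $a_{ij}u_{x_ix_j}=F$ there, and that $u=g$ on $\po\mathcal D\cap B_2(x_0)$. Then
\[
\|u\|_{C^{1,\alpha}(\mathcal D\cap B_1(x_0))}\le C\Big(\sup_{\mathcal D\cap B_2(x_0)}(|u|+|F|)+\|g\|_{C^2(B_2(x_0))}\Big),
\]
where $\alpha\in(0,1)$ and $C$ depend only on $\lambda$ and $\mathcal D$.
\end{lemma}

\begin{proof}
We may assume $g=0$ and $|u|,|F|\le1$. In two dimensions the interior $C^{1,\alpha}$ estimate holds with no continuity assumption on $a$ \cite[Theorem 12.4]{GT}. At a point $x'$ of a $C^{1,\alpha_0}$ boundary arc, the pointwise estimate of \cite{LZ} gives an affine function $\ell$ with $|\nabla\ell|\le C$ and $|u-\ell|\le C|x-x'|^{1+\alpha}$. Applying the interior estimate to $u-\ell$ proves the lemma away from the corners.

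Place a corner at the origin. Its angle is less than $\pi$, so near it $\mathcal D\subset\{x\cdot e\ge2\ve|x|\}$ for a unit vector $e$ and some $\ve>0$. The function $v=x\cdot e-\ve|x|$ satisfies $\ve|x|\le v\le|x|$, $|\nabla v|\le2$ and $a_{ij}v_{x_ix_j}\le-\ve\lambda/|x|$. For $\alpha\le\ve^2\lambda/8$ it follows that
\[
a_{ij}(v^{1+\alpha})_{x_ix_j}\le-c|x|^{\alpha-1}.
\]
The maximum principle gives $|u|\le C|x|^{1+\alpha}$. The estimate away from corners, rescaled to the balls $B_{c|x|}(x)$, now gives $|\nabla u(x)|\le C|x|^\alpha$ and a uniform $C^\alpha$ seminorm for $\nabla u$ on these balls. These two bounds give the estimate near the corner.
\end{proof}

Since $\Om$ satisfies a uniform interior cone condition, for every $\ve>0$ and $x\in\overline\Om$ we also have
\begin{equation}\label{interp}
|\nabla u(x)|\le\ve\|u\|_{C^{1,\alpha}(\Om\cap B_1(x))}+C_\ve\sup_{\Om\cap B_1(x)}|u| .
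\end{equation}

The rest of this section concerns the layered operator
\[
L=k(z)\po_{x_1}^2+\po_z^2,\qquad X=(x_1,z),
\]
where $k$ is Lipschitz on $\R$ and $\lambda\le k\le1/\lambda$. Note that $L$ is also in divergence form. The constants below depend only on $\lambda$ and $\beta$, and not on the Lipschitz constant of $k$. We may therefore translate and dilate freely.

\begin{lemma}\label{lem-layer}
If $u\in H^1(B_2)$ solves $Lu=g$ with $g$ smooth, then
\[
\|u\|_{C^2(B_1)}\le C\big(\|u\|_{L^2(B_2)}+\|g\|_{C^4(B_2)}\big).
\]
In particular, if $Lu=0$ in $B_r(X_0)$, then
\begin{equation}\label{layer}
|D^ju|\le Cr^{-1-j}\|u\|_{L^2(B_r(X_0))}\quad\text{in }B_{r/2}(X_0),\qquad j=0,1,2 .
\end{equation}
\end{lemma}

\begin{proof}
The operator commutes with $\po_{x_1}$, and each $v=\po_{x_1}^ju$ is $C^2$ by Schauder theory. Repeated use of Caccioppoli's inequality bounds $v$ in $H^1(B_{3/2})$ for $j\le4$. On a square, $\sup|v|$ is controlled by the $L^2$ norms of $v$, $v_{x_1}$, $v_z$ and $v_{x_1z}$. So $v$ is bounded on $[-1,1]^2$ for $j\le3$. For $j\le1$ the equation then bounds $v_{zz}$, and interpolation in $z$ bounds $v_z$.
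\end{proof}

\begin{lemma}\label{lem-V}
Let $\beta\in(0,2]\setminus\{1\}$ and $\bb=\min\{\beta,1\}$. There is $V\in C^2(\{z\ge0\})$ such that
\[
V\ge c\jb X^{-\beta},\qquad LV\le-c\jb X^{-2-\beta},\qquad |D^jV|\le C\jb X^{-\bb-j}\quad(j=0,1,2).
\]
\end{lemma}

\begin{proof}
\textbf{Part 1.} We first work at unit scale. Let $\Pi=\{z>0\}$. For $g\in L^2(\Pi)$ vanishing outside $B_{4r}$, let $Z_g$ be the solution of $-LZ_g=g$ in $\Pi$ with zero trace and $\nabla Z_g\in L^2$. Poincar\'e's inequality in the strip $0<z<4r$ and the Lax--Milgram lemma show that $Z_g$ exists and that
\begin{equation}\label{Zg}
\|Z_g\|_{L^2(\Pi\cap B_{4r})}\le Cr^2\|g\|_{L^2}.
\end{equation}
To apply Lemma \ref{lem-layer} across $z=0$, we reflect $Z_g$ and $g$ oddly and $k|_{z>0}$ evenly.

Let $X_*=(0,4)$. Take $\chi\in C_c^\infty(B_3(X_*))$ with $\chi\ge0$ and $\chi=1$ on $B_2(X_*)$, and put $\Phi=Z_\chi\ge0$. Comparison with $\frac\lambda4(4-|X-X_*|^2)$ gives $\Phi\ge c$ on $\overline{B_1(X_*)}$.

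Let $r\ge14$, and let $g$ vanish outside $B_{4r}\setminus B_r$. By \eqref{layer} and \eqref{Zg}, $|\nabla Z_g|\le C\|g\|_{L^2}$ in $B_7$. Since $Z_g=0$ on $z=0$, the same bound holds for $|Z_g|$ in $B_7$. By the symmetry of $L$,
\[
\Big|\int_\Pi\Phi g\Big|=\Big|\int_\Pi\chi Z_g\Big|\le C\|g\|_{L^2}.
\]
Thus $\|\Phi\|_{L^2(B_{4r}\setminus B_r)}\le C$. Now \eqref{layer} gives $|D^j\Phi|\le C\jb X^{-1-j}$ for $|X|\ge28$. For $|X|\le28$ this bound follows from \eqref{Zg} and Lemma \ref{lem-layer}.

\textbf{Part 2.} Translate $X_*$ to the origin. For each $n\ge0$, Part 1 provides a function $\Phi_n\ge0$ on $\{z>-4\}$ which is a supersolution for $L_n=k(2^nz)\po_{x_1}^2+\po_z^2$ and satisfies
\[
\Phi_n\ge c\ \text{ and }\ L_n\Phi_n=-1\ \text{ on }\overline{B_1},\qquad |D^j\Phi_n|\le C\jb X^{-1-j}.
\]
Define $V(X)=\sum_{n\ge0}2^{-n\beta}\Phi_n(2^{-n}X)$. Then
\[
|D^jV|\le C\sum_{n\ge0}2^{n(1-\beta)}(2^n+|X|)^{-1-j}\le C\jb X^{-\bb-j}.
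\]
Each term of $V$ is a nonnegative supersolution for $L$. The term with the least $n$ such that $2^n\ge|X|$ gives the other two inequalities.
\end{proof}

Let $\Sigma_0=B_2$ and $\Sigma_j=B_{2^{j+1}}\setminus B_{2^j}$ for $j\ge1$.

\begin{lemma}\label{lem-dyadic}
Let $A_0(x_2)$ be a Lipschitz diagonal matrix with diagonal entries in $[\lambda,1/\lambda]$. If $\nabla Z,\mathbf F\in L^2(\R^2)$ and $\dv(A_0\nabla Z)=\dv\mathbf F$ in $\R^2$, then
\[
\|\nabla Z\|_{L^2(\Sigma_i)}\le C\sum_{j\ge0}2^{-|i-j|}\|\mathbf F\|_{L^2(\Sigma_j)} .
\]
\end{lemma}

\begin{proof}
Gradients of test functions are dense among the gradients in $L^2(\R^2)$. So $\mathcal P:\mathbf F\mapsto\nabla Z$ is a well defined bounded operator on $L^2$. It is symmetric, because $\int\mathcal P\mathbf F\cdot\mathbf F'=\int A_0\mathcal P\mathbf F\cdot\mathcal P\mathbf F'$.

Suppose $\mathbf F=0$ in $B_r$. The bi-Lipschitz substitution $dz=dx_2/(A_0)_{22}$ turns the equation in $B_r$ into $LZ=0$ with $k=\det A_0$. Apply \eqref{layer} to $Z$ minus its mean over $B_r$, on balls of radius $cr$, and use Poincar\'e's inequality. This gives $|\nabla Z|\le Cr^{-1}\|\mathbf F\|_{L^2}$ in $B_{r/2}$. Hence
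\[
\|1_{\Sigma_i}\mathcal P1_{\Sigma_j}\|\le C2^{-|i-j|}
\]
for $j\ge i+2$. By symmetry and boundedness this holds for all $i,j$. Now sum over $j$.
\end{proof}

\section{The Nonlinear Equation in Truncated Domains}

Fix $\eta\in C_c^\infty(\R^2)$ equal to $1$ on $B_{R_0}$. In case (H), fix also $\eta_0\in C_c^\infty(\R)$ equal to $1$ on the range of $f$. For $|h|\le R_0$ put
\[
\zeta_h=\begin{cases}\eta(x)x_2+(1-\eta(x))\eta_0(x_2)f(x_1)&\text{in case (H)},\\
\eta(x)(x_2-h)&\text{in case (E)},\end{cases}
\]
and let $H_0=\sup_{h,x}|\zeta_h(x)|$. We consider the problem
\begin{equation}\label{PR}
\left\{\begin{aligned}
&\phi\in C^2(\Om_R)\cap C(\overline{\Om_R})\text{ solves \eqref{eq-phi} in }\Om_R,\\
&w=-\zeta_h\text{ on }\po\Om_R,\\
&h=0\text{ in case (H)},\qquad w(x_R)=0\text{ in case (E)},
\end{aligned}\right.
\end{equation}
where $x_R=(R/2,0)$. In both cases $\phi=h$ on $\po\Om\cap B_R$. In case (E), $w=0$ on $\po B_R$, and $h\in[-R_0,R_0]$ is an unknown.

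\begin{lemma}\label{lem-cont}
Every solution of \eqref{PR} satisfies
\begin{equation}\label{apriori}
|w|\le H_0\ \text{ in }\Om_R,\qquad \|w\|_{C^{1,\alpha}(\Om_{R-2})}\le C,
\end{equation}
with $\alpha,C$ independent of $R$ and $t$. There is a compact connected set $\mathcal C_R\subset[0,\theta]\times C^1(\overline{\Om_R})$ of solutions $(t,\phi)$ of \eqref{PR} whose projection to $[0,\theta]$ is onto.
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem-max}. Hence $u=\psi-l(x_2)$ is bounded. By \eqref{eq-psi}, so is $a_{ij}u_{x_ix_j}=\sigma^2q'(\phi)-a_{22}q'(x_2)$. The boundary value $l(x_2-\zeta_h)-l(x_2)$ is bounded in $C^2$. Lemma \ref{lem-c1a} with $\mathcal D=\Om$, and the identity $q(\phi)\nabla\phi=\nabla u+q(x_2)e_2$, give the second bound.

Let $\alpha_R$ be the exponent of Lemma \ref{lem-c1a} for $\Om_R$, and let $\mathcal B=C^{1,\alpha_R/2}(\overline{\Om_R})\times\R$. Given $t$ and $(\psi,h)\in\mathcal B$, put $\phi=l^{-1}(\psi)$. In case (H) let $\tilde h=0$. In case (E) let $\tilde h$ be the point of $[-R_0,R_0]$ nearest to $h-w(x_R)$. Solve the linear problem
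\[
a_{ij}(\phi,\nabla\phi)\tilde\psi_{x_ix_j}=\sigma(\phi,\nabla\phi)^2q'(\phi)\ \text{ in }\Om_R,\qquad \tilde\psi=l(x_2-\zeta_{\tilde h})\ \text{ on }\po\Om_R .
\]
The coefficients are H\"older continuous and $\Om_R$ satisfies an exterior cone condition. So there is a unique classical solution, by \cite[Theorem 9.30]{GT} and interior regularity. By \eqref{struct}, the maximum principle and Lemma \ref{lem-c1a}, $\tilde\psi$ is bounded in $C^{1,\alpha_R}(\overline{\Om_R})$ independently of $(t,\psi,h)$. Thus the map $T(t,\psi,h)=(\tilde\psi,\tilde h)$ has relatively compact range in $\mathcal B$. It is continuous, by this compactness, the interior Schauder estimates and uniqueness for the linear problem.

The Leray--Schauder theorem \cite{LS} states that, for such a map, the set of $(t,\psi,h)$ with $T(t,\psi,h)=(\psi,h)$ contains a compact connected subset meeting both $t=0$ and $t=\theta$.

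It remains to check that $w(x_R)=0$ at a fixed point in case (E). If $h=R_0$, then $w=R_0-x_2>0$ on $\po\Om$ and $w=0$ on $\po B_R$. Lemma \ref{lem-max} gives $w(x_R)>0$, so $\tilde h<R_0$, a contradiction. Likewise $h\ne-R_0$. Hence $h=\tilde h=h-w(x_R)$.
\end{proof}

\subsection*{Decay in the half plane}
Define
\[
z(y)=\int_{-2H_0-1}^y\frac{ds}{b(s)},\qquad k(z(y))=q(y)^2b(y),\qquad X(x)=\big(x_1,z(\phi(x))\big).
\]
Let $L$ be the layered operator with this $k$. Its ellipticity constant $\lambda\le1$ can be taken independent of $t$.

\begin{lemma}\label{lem-touch}
There are $\delta_0>0$ and $K\ge1$, independent of $t$, with the following property. Let $\phi$ solve \eqref{eq-phi} near $x_0$, and let $W$ be $C^2$ near $X_0=X(x_0)$. Suppose that at $X_0$
\begin{equation}\label{super}
|DW|\le\delta_0,\qquad LW+K|DW|\big(|DW|+|D^2W|\big)<0 .
\end{equation}
Then neither of the functions $\pm w(x)-W(X(x))$ has a local maximum at $x_0$.
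\end{lemma}

\begin{proof}
Put $\hat W(x_1,y)=W(x_1,z(y))$ and $\delta=|DW(X_0)|$. Suppose $\Theta=\phi-x_2-\hat W(x_1,\phi)$ has a critical point at $x_0$. There
\[
\nabla\phi=\frac{(\hat W_{x_1},1)}{1-\hat W_y}=e_2+O(\delta),\qquad \phi_{x_2}-1=\hat W_y+O(\delta^2).
\]
Since $a\nabla\phi=\nabla\phi$,
\[
a_{ij}\Theta_{x_ix_j}=(1-\hat W_y)a_{ij}\phi_{x_ix_j}-a_{11}\hat W_{x_1x_1}-2\phi_{x_1}\hat W_{x_1y}-|\nabla\phi|^2\hat W_{yy}.
\]
Use \eqref{eq-phi}, \eqref{expand} and the bound $|D^2\hat W|\le C(\delta+|D^2W|)$. Up to an error $O(\delta^2+\delta|D^2W|)$, the right side equals
\[
-(1-t^2q^2)\hat W_{x_1x_1}-\hat W_{yy}-\frac{b'}b\hat W_y=-b^{-2}LW .
\]
Here $q$ and $b$ are evaluated at $y=\phi(x_0)$, the same point as $\hat W$. If $\delta_0$ is small and $K$ is large, \eqref{super} gives $a_{ij}\Theta_{x_ix_j}>0$, so $x_0$ is not a local maximum of $\Theta$. The same computation with $-W$ shows that $w+W(X)$ has no local minimum at $x_0$.
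\end{proof}

\begin{lemma}\label{lem-decH}
In case {\rm(H)}, every solution of \eqref{PR} satisfies $|w|\le C\jb x^{-\bb}$ in $\Om_R$.
\end{lemma}

\begin{proof}
The wall lies in $\{|x_2|\le H_0\}$, so $x_2\ge-H_0$ in $\Om$. Since $|w|\le H_0$, we have $z(\phi)>0$, and $\jb{X(x)}$ is comparable to $\jb x$.

Let $N=2K/\lambda$, and let $\Lambda,S\ge1$ be constants to be chosen. Let $V$ be given by Lemma \ref{lem-V} for the coefficient $k(Sz)$. Put
\begin{equation}\label{barrier}
v=\Lambda V(X/S)+\ve z,\qquad W=W_\ve=\frac1N\log(1+v).
\end{equation}
The present proof needs only $\ve=0$. For later use we allow $0\le\ve\le1/S$ when $\beta<1$.

We have $V(X/S)\ge c\jb x^{-\beta}$ for all $S\ge1$, and $e^{N|\zeta_0|}-1\le C\jb x^{-\beta}$. So we can fix $\Lambda$, independent of $S$, such that
\begin{equation}\label{Wbd}
W(X(x))\ge|\zeta_0(x)| .
\end{equation}
Next,
\[
DW=\frac{Dv}{N(1+v)},\qquad D^2W=\frac{D^2v}{N(1+v)}-N\,DW\otimes DW .
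\]
Therefore the expression in the second inequality of \eqref{super} is at most
\[
\frac{Lv+K|DW||D^2v|}{N(1+v)}+\big(K+KN|DW|-\lambda N\big)|DW|^2 .
\]
Since $|DW|\le|Dv|\le C/S$, for large $S$ we have $|DW|\le\min\{\delta_0,1/N\}$, and the second term is nonpositive. By Lemma \ref{lem-V},
\[
Lv\le-cS^{-2}\jb{X/S}^{-2-\beta},\qquad |Dv||D^2v|\le CS^{-3}\jb{X/S}^{-2-\beta}.
\]
For $\beta>1$ the last bound holds because then $\ve=0$ and $|Dv||D^2v|\le CS^{-3}\jb{X/S}^{-5}$. We can thus fix $S$ so that \eqref{super} holds in all of $\{z>0\}$.

By Lemma \ref{lem-touch}, $\pm w-W_0(X)$ attains its maximum on $\po\Om_R$, where it is nonpositive by \eqref{Wbd}. Hence $|w|\le W_0(X)\le C\jb x^{-\bb}$.
\end{proof}

\subsection*{Decay in the exterior domain}
In case (E), let $\mathcal Q$ be the closure of the translates of $q$ in $C^1_{\rm loc}(\R)$. It is compact, since $q''$ is bounded. Its elements obey the same bounds as $q$. If $\phi$ solves \eqref{eq-phi} and $x'\in\R^2$, then $\phi(\cdot+x')-x_2'$ solves \eqref{eq-phi} with the profile $q(\cdot+x_2')$, and its displacement is $w(\cdot+x')$. By the interior Schauder estimates, a $C^{1,\alpha}$ bound on $w$ makes these translates precompact in $C^2_{\rm loc}$. Their limits solve \eqref{eq-phi} with profiles in $\mathcal Q$.

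\begin{lemma}\label{lem-liou}
Let $t\in[0,\theta]$, and let $\phi$ solve \eqref{eq-phi} in $\R^2$ with a profile in $\mathcal Q$. If $\|w\|_{C^{1,\alpha}(\R^2)}<\infty$, then $w$ is constant.
\end{lemma}

\begin{proof}
Fix a unit vector $e$ with $e\cdot e_2>0$. The function
\[
d(s)=\inf_{x}\big(\phi(x+se)-\phi(x)\big)
\]
is continuous, and positive for large $s$. Suppose $d(s)=0$ for some $s>0$. Translating along a minimizing sequence, we obtain an entire solution $\bar\phi$ with bounded displacement such that $\bar\phi(\cdot+se)\ge\bar\phi$, with equality at the origin. The equation does not contain $x$ explicitly, so Lemma \ref{lem-max} gives $\bar\phi(\cdot+se)\equiv\bar\phi$. This contradicts the boundedness of $\bar\phi-x_2$. Hence $d(s)>0$ for all $s>0$, and $e\cdot\nabla\phi\ge0$. Letting $e\to(\pm1,0)$ gives $\phi=\phi(x_2)$.

Now \eqref{eq-phi} and \eqref{expand} give $w''=-(b'/b)(\phi)\,w'+O(w'^2)$. So $v=b(\phi)w'$ satisfies $|v'|\le C|w'||v|$, with $C$ depending on $\sup|w'|$. If $v\not\equiv0$, then $v$ never vanishes. In that case $w$ is monotone and bounded, so $w'\in L^1(\R)$. Gronwall's inequality then gives $\inf|v|>0$, which contradicts $w'\in L^1(\R)$.
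\end{proof}

\begin{lemma}\label{lem-decE}
In case {\rm(E)} there is $\beta_0\in(0,1)$, independent of $R$ and $t$, such that every solution of \eqref{PR} with $t>0$ satisfies $|w|\le C\jb x^{-\beta_0}$ in $\Om_R$.
\end{lemma}

\begin{proof}
For each $\delta>0$ there is $r_1\ge R_0$, independent of $R$, $t$ and the solution, such that $|\nabla w|\le\delta$ for $r_1\le|x|\le R/2$. Otherwise \eqref{apriori} and translation would produce an entire solution with $|\nabla w(0)|\ge\delta$, contrary to Lemma \ref{lem-liou}.

If $\delta$ is small, the cutoff is inactive in this region and Lemma \ref{lem-equiv} applies. The vertical momentum equation, divided by $-\gamma p_0t^2$, reads $\dv\mathbf A(\phi,\nabla\phi)=0$, where
\[
\mathbf A(y,\xi)=\Big(\frac{q^2\xi_1\xi_2}{\sigma},\ \frac{1-\sigma^\gamma}{\gamma t^2}-\frac{q^2\xi_1^2}{\sigma}\Big).
\]
We have $\mathbf A(y,e_2)=0$. By \eqref{dsigma}, $D_\xi\mathbf A=A_0(y)+O(|\xi-e_2|)$ uniformly in $t$, where $A_0=\diag(q^2,b)$. Thus
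\begin{equation}\label{div}
\dv(A\nabla w)=0,\qquad A(x)=\int_0^1D_\xi\mathbf A(\phi,e_2+s\nabla w)\,ds=A_0(\phi)+O(|\nabla w|).
\end{equation}
Fix $\delta$ so small that $A$ is uniformly elliptic.

The function $w$ has a zero on each circle $|x|=r$ with $R_0\le r<R/2$. Otherwise it would have one sign there, and Lemma \ref{lem-max} in $r<|x|<R$ would give $w(x_R)\neq0$.

Let $\mu(r)=\max_{|x|=r}|w|$. By Lemma \ref{lem-max}, $|w|\le\mu(r)$ for $r\le|x|\le R$. For $r_1\le r\le R/8$, the functions $\mu(r)\pm w$ are nonnegative solutions of \eqref{div} in $r<|x|<4r$. Each equals $\mu(r)$ somewhere on $|x|=2r$. Harnack's inequality \cite[Theorem 8.20]{GT} is scale invariant for \eqref{div}, and gives $\mu(r)\pm w\ge c\mu(r)$ on that circle. Hence $\mu(2r)\le(1-c)\mu(r)$, and the lemma follows by iteration.
\end{proof}

\section{Subsonic Flows in the Unbounded Domain}

\begin{proof}[Proof of Theorem \ref{thm-phi}]
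\textbf{Step 1. The limit.} Let $R_n\to\infty$, and let $(t_n,\phi_n)$ solve \eqref{PR} in $\Om_{R_n}$ with $t_n\to t>0$. By Lemma \ref{lem-cont}, such sequences exist for every $t\in(0,\theta]$. By \eqref{apriori} and the Schauder estimates, a subsequence converges in $C^1_{\rm loc}(\overline\Om)\cap C^2_{\rm loc}(\Om)$. The limit $\phi\in C^{2,\alpha}_{\rm loc}(\Om)$ solves \eqref{eq-phi}, has the required boundary values, and satisfies the first bound in \eqref{est-phi}. It inherits the estimate of Lemma \ref{lem-decH} or Lemma \ref{lem-decE}.

\textbf{Step 2. The gradient.} We claim that, for $0<s\le\bb$, a bound $|w|\le C\jb x^{-s}$ implies $|\nabla w|\le C\jb x^{-s}$. By \eqref{eq-phi} and \eqref{expand}, $|a_{ij}w_{x_ix_j}|\le C|\nabla w|$. Lemma \ref{lem-c1a} with $g=-\zeta_h$, and \eqref{interp} with small $\ve$, give
\[
|\nabla w(x)|\le\tfrac16\sup_{\Om\cap B_2(x)}|\nabla w|+C\jb x^{-s}.
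\]
The bounded weight $\omega_n=\min\{\jb x^s,n\}$ changes by at most a factor $3$ over distance $2$. Hence $\sup\omega_n|\nabla w|\le\frac12\sup\omega_n|\nabla w|+C$. Letting $n\to\infty$ proves the claim. This gives \eqref{est-phi} in case (H).

\textbf{Step 3. The rate in case (E).} Decreasing $\beta_0$, we may assume that it is irrational. Equation \eqref{div} holds for $|x|>r_1$, and by Step 2
\begin{equation}\label{AA0}
|A(x)-A_0(x_2)|\le C\jb x^{-\beta_0}.
\end{equation}
Let $\eta_1$ be smooth, equal to $0$ in $B_{2r_1}$ and to $1$ outside $B_{3r_1}$. Put $Z=\eta_1w$ and $E_j=\|\nabla Z\|_{L^2(\Sigma_j)}$. Caccioppoli's inequality gives $E_j\le C2^{-j\beta_0}$, so $\nabla Z\in L^2(\R^2)$.

The flux of $A\nabla w$ through $|x|=r$ does not depend on $r>r_1$. Averaging over $2^j<r<2^{j+1}$ bounds it by $CE_j$ for large $j$, so it is zero. Hence $A\nabla w=\nabla^\perp\Xi$ in $|x|>r_1$ for a single-valued function $\Xi$, which we normalize to vanish at $(2r_1,0)$. The field
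\[
\mathbf F=A_0(x_2)\nabla Z-\nabla^\perp(\eta_1\Xi)
\]
satisfies $\dv(A_0\nabla Z)=\dv\mathbf F$ in $\R^2$. It is bounded by $C$ in $B_{3r_1}$, and equals $(A_0-A)\nabla w$ outside this ball.

Suppose $E_j\le C2^{-js}$ for all $j$. Then \eqref{AA0} gives $\|\mathbf F\|_{L^2(\Sigma_j)}\le C2^{-j(s+\beta_0)}$. If $s+\beta_0\ne1$, Lemma \ref{lem-dyadic} yields
\[
E_j\le C2^{-j\min\{s+\beta_0,1\}} .
\]
Starting from $s=\beta_0$, we reach $E_j\le C2^{-j}$ in finitely many steps. For large $j$, the local boundedness estimate \cite[Theorem 8.17]{GT} for \eqref{div} and Poincar\'e's inequality bound the oscillation of $w$ on $\overline{\Sigma_j}$ by $C(E_{j-1}+E_j+E_{j+1})$. Since $w\to0$ at infinity, summation gives $|w|\le C\jb x^{-1}$. Step 2 completes the proof of \eqref{est-phi}.

\textbf{Step 4. The Mach number.} On $\mathcal C_R$ consider the continuous function
\[
\cM_R(t,\phi)=\max\Big\{t,\ \sup_{\Om_{R/2}}M(\phi,\nabla\phi)\Big\}.
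\]
By \eqref{struct} and \eqref{apriori}, $t\le\cM_R\le Ct$. Let $\mathcal C_R'$ be a component of $\{\cM_R\le\theta\}$ which contains a point with $t=0$. It contains a point $(t_R,\phi_R)$ with $\cM_R=\theta$. Indeed, if $\cM_R\le\theta$ on all of $\mathcal C_R$, we take a point with $t=\theta$. Otherwise we use the fact that, in a compact connected metric space, every component of a proper closed subset meets the boundary of that subset \cite[Chapter V]{Na}.

We have $\theta/C\le t_R\le\theta$. Since $\mathcal C'_R$ is connected, for every $t\in[0,t_R]$ there is a solution of \eqref{PR} with $\cM_R\le\theta$. Choose $R_n\to\infty$ so that $t_{R_n}$ converges, and call the limit $t_\theta$. For $0<t<t_\theta$, Steps 1--3 applied to these solutions give a solution in $\Om$ with $M\le\theta$.

For $t=t_\theta$, apply Steps 1--3 to $(t_{R_n},\phi_{R_n})$. By Lemmas \ref{lem-decH} and \ref{lem-decE}, \eqref{apriori} and \eqref{interp},
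\[
M(\phi_{R_n},\nabla\phi_{R_n})-t_{R_n}q(x_2)\to0\qquad\text{as }|x|\to\infty,\ x\in\Om_{R_n/2},
\]
uniformly in $n$. The same holds for the limit $\phi$. Moreover, the upper limit of $q(x_2)$ as $|x|\to\infty$ in $\Om$ equals $1$. Together with the local $C^1$ convergence, this shows that
\[
\sup_\Om M(\phi,\nabla\phi)=\lim_{n\to\infty}\cM_{R_n}(t_{R_n},\phi_{R_n})=\theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $\phi$ from Theorem \ref{thm-phi} with $M\le\theta<\theta_2$, and define $U$ by \eqref{ansatz}. By Lemma \ref{lem-equiv} it solves \eqref{euler}, and it has the stated regularity. The slip condition holds because $\phi$ is constant on $\po\Om$. Estimate \eqref{est-main} follows from \eqref{profile}, \eqref{est-phi} and $|\sigma-1|\le Ct^2|\nabla w|$. In case (H), the points of $\Om$ with $x_2<0$ satisfy $|x_2|\le C\jb x^{-\beta}$, so the way the far field is extended does not affect \eqref{est-main}.
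\end{proof}

To prove uniqueness we must pass from the Euler system back to \eqref{eq-phi}, without assuming a rate of convergence at infinity.

\begin{lemma}\label{lem-back}
In case {\rm(H)}, let $U$ be a subsonic flow with far field $U^t_\infty$, $t\in(0,1)$. Suppose that $\sup M\le\theta$ and that $U$ has no stagnation point in $\Om$. Then $t\le\theta$, and $U$ is given by \eqref{ansatz} with $\sigma=\sigma(\phi,\nabla\phi)$, where $\phi\in C^2(\Om)\cap C^1(\overline\Om)$ solves \eqref{eq-phi} and
\begin{equation}\label{class}
\phi>0\ \text{ in }\Om,\qquad \phi=0\ \text{ on }\po\Om,\qquad \lim_{|x|\to\infty}w=0 .
\end{equation}
\end{lemma}

\begin{proof}
The far-field condition gives $t\le\sup M\le\theta$. Since $\Om$ is simply connected, $\mm=(\Psi_{x_2},-\Psi_{x_1})$ for a function $\Psi$ vanishing on $\po\Om$. Define $\phi$ by $\Psi=t\int_0^\phi m_\infty$. Integrating $m_1-tm_\infty(x_2)$ along vertical lines, we get
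\begin{equation}\label{sublin}
w=o(1+|x_2|)\qquad\text{as }|x|\to\infty .
\end{equation}

Let $y\neq0$, and let $\Gamma$ be a component of $\{\phi=y\}$. It is a regular curve and a closed subset of the plane. It is not compact, since a closed streamline would enclose a critical point of $\phi$. So $\Gamma$ is unbounded, and $x_2\to y$ at infinity along $\Gamma$ by \eqref{sublin}. This forces $y>0$. Hence $\phi\ge0$, and $\phi>0$ in $\Om$ because $\nabla\phi\ne0$.

The quantities $B$ and $p/\rho^\gamma$ are constant on $\Gamma$, so they take their far-field values at height $y$. This gives \eqref{ansatz} and \eqref{bern}. As $M\le\theta$, we have $\sigma=\sigma(\phi,\nabla\phi)$, and Lemma \ref{lem-equiv} gives \eqref{eq-phi}.

Next we show that $|w|\le H_0$, by comparison with shear flows of pressure $p_0s^\gamma$. For $s$ close to $1$, let $g_s(y)$ be the value of $|\xi|$ near $1$ at which $\sigma(y,\xi)=s$. It exists by \eqref{dsigma}, since $t>0$. Also $g_s\to1$ uniformly as $s\to1$, while $\inf g_s>1$ for $s<1$ and $\sup g_s<1$ for $s>1$. By \eqref{bern}, $q^2(g_s^2-s^2)$ does not depend on $y$, so
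\[
g_sg_s'+\frac{q'}q(g_s^2-s^2)=0 .
\]
Thus, with $Y_s(y)=\int_0^y1/g_s$, the functions $Y_s^{-1}(x_2+\text{const})$ solve \eqref{eq-phi}.

For $s<1$, the function $Y_s(\phi)-x_2$ is at most $H_0$ on $\po\Om$. By \eqref{sublin}, its upper limit at infinity is nonpositive. If its supremum exceeded $H_0$, it would be attained in $\Om$, and the function would be constant by Lemma \ref{lem-max}, which is impossible. Letting $s\uparrow1$ gives $w\le H_0$. In the same way, $s\downarrow1$ gives $w\ge-H_0$.

Finally, decrease $\beta$ in \eqref{wall} so that $\beta<1$, and use the barrier \eqref{barrier} with $\ve>0$. Since $|w|\le H_0$, inequality \eqref{Wbd} holds, so $\pm w-W_\ve(X)\le0$ on $\po\Om$. The upper limit of this function at infinity is also nonpositive. Indeed, $w\to0$ when $x_2$ stays bounded, and $W_\ve(X)\to\infty$ when $x_2\to\infty$. Lemma \ref{lem-touch} gives $|w|\le W_\ve(X)$. Letting $\ve\to0$, we conclude that $w\to0$ at infinity.
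\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-graph}]
\textbf{Step 1. Positivity.} Let $t\in(0,\theta]$, and let $\phi$ be a solution of \eqref{eq-phi} which vanishes on $\po\Om$ and satisfies \eqref{est-phi}. By \eqref{sign} and \eqref{eq-psi}, $a_{ij}\psi_{x_ix_j}\le0$ where $\psi<0$. The lower limit of $\psi$ at infinity is nonnegative, so the strong maximum principle gives $\psi\ge0$. Since $q'(0)\le0$ and $q'$ is locally Lipschitz, on each bounded set $a_{ij}\psi_{x_ix_j}\le C'\psi$ for some $C'$. Hence $\psi>0$ in $\Om$, and \eqref{class} holds.

Hopf's boundary lemma is valid on $C^{1,\alpha_0}$ arcs (see \cite{AN}). It shows that on $\po\Om\setminus P$ the vector $\nabla\psi$ is a positive multiple of the inner normal. Since the wall is a Lipschitz graph, $\phi_{x_2}>0$ there.

\textbf{Step 2. Sliding.} Let $\phi,\tilde\phi$ solve \eqref{eq-phi} and satisfy \eqref{class}. Since the wall is a graph, the function
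\[
u_s(x)=\tilde\phi(x+se_2)-\phi(x)
\]
is defined on $\overline\Om$ for $s\ge0$. Its infimum $d(s)$ is continuous in $s$, and positive for large $s$. For $s>0$, $u_s$ is positive on $\po\Om$ and tends to $s$ at infinity. If $d(s)=0$, the infimum would be attained in $\Om$, and Lemma \ref{lem-max} would give $u_s\equiv0$, which is false. Hence $d(s)>0$ for all $s>0$, and $\tilde\phi\ge\phi$. By symmetry, $\tilde\phi=\phi$. Together with Lemma \ref{lem-back}, applied with $\theta$ so large that both flows have $M\le\theta$, this proves (1).

Now take $\tilde\phi=\phi$. The positive functions $u_s/s$, $0<s<1$, solve linear uniformly elliptic equations whose coefficients are locally bounded uniformly in $s$. The Harnack inequality \cite[Corollary 9.25]{GT} for $u_s/s$ passes to the limit $\phi_{x_2}$. Since $\phi_{x_2}\not\equiv0$, we get $\phi_{x_2}>0$ in $\Om$.

\textbf{Step 3. The critical speed.} By Steps 1 and 2, the solution in the first assertion of Theorem \ref{thm-phi} is unique for each $t\in(0,\theta]$. By \eqref{est-phi}, its displacement lies in a compact subset of $C^1(\overline\Om)$ with the uniform norm. Uniqueness then shows that it depends continuously on $t$. So $\cM^\theta(t)=\sup_\Om M(\phi,\nabla\phi)$ is continuous on $(0,\theta]$, and $t\le\cM^\theta(t)\le Ct$.

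Let $\mathcal T$ be the set of $t\in(0,1)$ for which the flow in (1) exists, and let $\cM(t)$ be the supremum of its Mach number. By Lemmas \ref{lem-equiv} and \ref{lem-back} and Steps 1 and 2, for every $\theta\in(0,1)$,
\[
t\in\mathcal T\ \text{ and }\ \cM(t)\le\theta\quad\Longleftrightarrow\quad t\le\theta\ \text{ and }\ \cM^\theta(t)\le\theta .
\]
In that case the flow comes from Theorem \ref{thm-phi}. So $\cM(t)=\cM^\theta(t)$, $m_1>0$ in $\overline\Om\setminus P$, and \eqref{est-main} holds.

It follows that $\mathcal T$ contains all small $t$, and that $\cM(t)\to0$ as $t\to0$. Taking $\theta>\cM(t)$ shows that $\mathcal T$ is open and that $\cM$ is continuous. Let $(0,t^*)$ be the first component of $\mathcal T$. Suppose $\cM(t_n)\le\theta<1$ along a sequence $t_n\uparrow t^*$. Then $t^*\le\theta$, and $\cM^\theta(t^*)\le\theta$ by continuity. So $t^*\in\mathcal T$, a contradiction. This proves (2) and (3).
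\end{proof}

The last result shows that the condition $q'(0)\le0$ cannot be removed from Theorem \ref{thm-graph}. It also shows that interior stagnation points do occur in the setting of \cite{Ch}, however small the shear and the speed are. For incompressible shear flows, such corner eddies were found by Fraenkel \cite{Fr}.

\begin{proposition}\label{prop-eddy}
Assume {\rm(H)} and $q'(0)>0$, and suppose that $\po\Om$ has a corner of angle $\omega<\pi/2$. Then every subsonic flow with far field $U^t_\infty$ has a stagnation point in $\Om$.
\end{proposition}

\begin{proof}
Suppose not. Lemma \ref{lem-back} gives a solution $\psi>0$ of \eqref{eq-psi} which vanishes on $\po\Om$. Put the corner at the origin. The slip condition on the two arcs gives $\mm(0)=0$. Hence $a\to I$ as $x\to0$, and $a_{ij}\psi_{x_ix_j}\ge c_0>0$ near $0$. In this proof constants may depend on the flow.

Use polar coordinates $(r,\vartheta)$ with $\vartheta=0$ on the bisector, and fix $2<s<s'<\pi/\omega$. Near the corner, $v=r^s\cos(s'\vartheta)$ satisfies $v\ge cr^s$ and $\Delta v\le-cr^{s-2}$ in $\Om$. So $a_{ij}v_{x_ix_j}\le0$ for small $r$, and the maximum principle gives $\psi\le C|x|^s$.

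Now take $r$ small and $x'\in\Om\cap B_r$. The function $\psi-\frac{c_0}8|x-x'|^2$ is a subsolution in $\Om\cap B_r(x')$. It is positive at $x'$ and negative on $\po\Om$, so it is positive somewhere on $\Om\cap\po B_r(x')$. Thus $c_0r^2/8\le C(2r)^s$, which fails for small $r$.
\end{proof}

\begin{remark}
The flows of Theorem \ref{thm-main} may therefore contain streamlines that do not come from infinity. On these, the far field does not determine the entropy and the Bernoulli constant, and \eqref{ansatz} is one possible choice, as in \cite{Ch}. We claim uniqueness only in the setting of Theorem \ref{thm-graph}. We also make no claim about subsonic flows with $t>t^*$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} D. E. Apushkinskaya and A. I. Nazarov, The normal derivative lemma and surrounding issues, Russian Math. Surveys 77 (2022).

\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, Comm. Pure Appl. Math. 40 (1987).

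\bibitem{BHM} H. Berestycki, F. Hamel and R. Monneau, One-dimensional symmetry of bounded entire solutions of some elliptic equations, Duke Math. J. 103 (2000).

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991).

\bibitem{Be} L. Bers, Existence and uniqueness of a subsonic flow past a given profile, Comm. Pure Appl. Math. 7 (1954).

\bibitem{CDXX} C. Chen, L. Du, C. Xie and Z. Xin, Two dimensional subsonic Euler flows past a wall or a symmetric body, Arch. Ration. Mech. Anal. 221 (2016); arXiv:1410.1991.

\bibitem{CHWX} G.-Q. Chen, F.-M. Huang, T.-Y. Wang and W. Xiang, Steady Euler flows with large vorticity and characteristic discontinuities in arbitrary infinitely long nozzles, Adv. Math. 346 (2019); arXiv:1712.08605.

\bibitem{Ch} J. Chen, Subsonic flows for the full Euler equations in half plane, J. Hyperbolic Differ. Equ. 6 (2009); arXiv:0710.3623.

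\bibitem{Ch2} J. Chen, Stability of vortex lines attached to airfoils in subsonic Euler flows; cited as described in the introduction of \cite{CYZ}.

\bibitem{CDY} J. Chen, X. Deng and X. You, Steady Euler flows with contact discontinuities in infinitely long nozzles, arXiv:2607.04804.

\bibitem{CXZ} J. Chen, Z. Xin and A. Zang, Subsonic flows past a profile with a vortex line at the trailing edge, SIAM J. Math. Anal. 54 (2022).

\bibitem{CYZ} J. Chen, X. You and A. Zang, Subsonic Euler flows past an airfoil with an attached vortex line in a semi-infinite nozzle, arXiv:2611.36841.

\bibitem{CKV} M. Chipot, D. Kinderlehrer and G. Vergara-Caffarelli, Smoothness of linear laminates, Arch. Rational Mech. Anal. 96 (1986).

\bibitem{DXX} L. Du, C. Xie and Z. Xin, Steady subsonic ideal flows through an infinitely long nozzle with large vorticity, Comm. Math. Phys. 328 (2014).

\bibitem{FG} R. Finn and D. Gilbarg, Asymptotic behavior and uniqueness of plane subsonic flows, Comm. Pure Appl. Math. 10 (1957).

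\bibitem{Fr} L. E. Fraenkel, On corner eddies in plane inviscid shear flow, J. Fluid Mech. 11 (1961).

\bibitem{GS} D. Gilbarg and J. Serrin, On isolated singularities of solutions of second order elliptic differential equations, J. Analyse Math. 4 (1955/56).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{LS} J. Leray and J. Schauder, Topologie et \'equations fonctionnelles, Ann. Sci. \'Ecole Norm. Sup. 51 (1934).

\bibitem{LZ} Y. Lian and K. Zhang, Boundary pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ regularity for fully nonlinear elliptic equations, J. Differential Equations 269 (2020); arXiv:1901.06060.

\bibitem{Lo} R. R. Long, Some aspects of the flow of stratified fluids. I, Tellus 5 (1953).

\bibitem{MP} M. Munk and R. Prim, On the multiplicity of steady gas flows having the same streamline pattern, Proc. Nat. Acad. Sci. USA 33 (1947).

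\bibitem{Na} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{Sh} M. Shiffman, On the existence of subsonic flows of a compressible fluid, J. Rational Mech. Anal. 1 (1952).

\bibitem{WWW} D. Wang, T.-Y. Wang and W. Wang, Global three-dimensional subsonic Euler flows past an axisymmetric obstacle with large vorticity, arXiv:2602.22598.

\bibitem{XX} C. Xie and Z. Xin, Existence of global steady subsonic Euler flows through infinitely long nozzles, SIAM J. Math. Anal. 42 (2010); arXiv:0907.3276.

\end{thebibliography}

\end{document}
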